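\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\colim}{colim}

\title[Semi-topological K-theory by reduction to surfaces]{Semi-topological K-theory of threefolds and fourfolds by reduction to surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Voineagu's comparison of semi-topological and topological K-theory for smooth complex projective threefolds and fourfolds whose zero cycles are supported in dimension at most two. The argument takes place on the cofibre of the comparison map. The Bloch--Srinivas decomposition, applied to graphs of morphisms, reduces its rational homotopy to the case of surfaces, and the Quillen--Lichtenbaum theorem removes the torsion. For fourfolds the integral range comes out one degree better than in the original statement.
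\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The semi-topological K-groups of a smooth complex projective variety $X$, due to Friedlander and Walker \cite{FW1,FW2}, are the homotopy groups
$$K^{sst}_*(X)=\pi_*(Mor(X,Grass)^+)$$
of the group-completed space of algebraic maps from $X$ to Grassmannians. They come with natural maps
$$K_i(X)\rightarrow K^{sst}_i(X)\rightarrow ku^{-i}(X^{an}),\qquad i\geq 0.$$
The first map is an isomorphism with finite coefficients. The second becomes an isomorphism when the Bott element is inverted.

Voineagu \cite{Vo} studied the second map for threefolds and fourfolds with few zero cycles. He computes their Lawson homology weight by weight, in four separate cases, and then passes to K-theory through the spectral sequence of \cite{FHW}. Our purpose is to obtain his two main theorems without these steps.

The second section states the known results on which we rely. In the third section we introduce the relative groups $C_i(X)$ of the comparison map. They are torsion free for $i\geq \dim X-2$, and rationally zero for $i\geq 1$ when $\dim X\leq 2$.

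In the fourth section we let algebraic cycles act on these groups. Since they carry no grading by weight, any operator that factors through a surface is rationally zero for $i\geq1$, whatever the dimension of the cycle that defines it.

The fifth section contains the proofs of the two theorems. The first is \cite[Theorem 1.1]{Vo}.

\begin{theorem}\label{t1}
Suppose that a smooth complex projective threefold $X$ has a closed subset $V\neq X$ with $CH_0(X\setminus V)=0$. Then the comparison map gives
$$K^{sst}_i(X)\simeq ku^{-i}(X^{an}),\quad i\geq 1,$$
$$K^{sst}_0(X)\hookrightarrow ku^0(X^{an}).$$
If $X$ is rationally connected, it is an isomorphism for $i=0$ as well.
\end{theorem}

The second contains \cite[Theorem 1.2]{Vo}, where the integral assertions are bijectivity for $i\geq 3$ and injectivity for $i=2$.

\begin{theorem}\label{t2}
Suppose that a smooth complex projective fourfold $X$ has a closed subset $V$ of dimension at most two with $CH_0(X\setminus V)=0$. Then the comparison map gives
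$$K^{sst}_i(X)\simeq ku^{-i}(X^{an}),\quad i\geq 2,$$
$$K^{sst}_1(X)\hookrightarrow ku^{-1}(X^{an})\quad\text{with finite cokernel},$$
$$K^{sst}_0(X)_\Q\hookrightarrow ku^0(X^{an})_\Q.$$
\end{theorem}

The plan of combining a decomposition of the diagonal with the Bloch--Kato conjecture is Voineagu's. It builds on work of Bloch and Srinivas \cite{BS} and of Peters \cite{P}; Hu and Li \cite{HL} treat the action of cycles on Lawson homology by means of Chow motives. Like \cite{Vo}, we depend on the norm residue theorem, on the known results in weight one and in top weight, and, for the last assertion of Theorem \ref{t1}, on a theorem of Voisin. We use no result of \cite{Vo}. We also dispense with the Lawson homology of $X$, the comparison of spectral sequences for $X$, the Bloch--Srinivas theorem on homological equivalence in codimension two, and the division into cases according to $\dim V$. In exchange, we do not recover the individual Lawson groups found in \cite{Vo}.

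The work closest to ours in method is that of Addington and Elmanto \cite{AE}. They study the cofibre of the Bott map with finite coefficients and let Fourier--Mukai kernels act on it. They also bound its top two homotopy groups by a decomposition of the diagonal, through a spectral sequence of Bloch--Ogus groups. Hu and Wu \cite{HW} study the cone of the Lawson cycle map for one-cycles. Repeated use of the Bloch--Srinivas argument is a familiar device for Chow motives \cite{La,Vi}, and Proposition \ref{rational} is a K-theoretic form of the principle that the motives in question are built from surfaces. What we add is to run this argument directly on the cofibre of the integral comparison map.

\section{Notations and recollection}

The letters $X,Y,Z,S,T$ stand for connected smooth complex projective varieties. Subvarieties are closed and irreducible, whereas the closed subsets $V$ and $D$ may be reducible. For an abelian group $A$ we put $A_\Q=A\otimes\Q$ and write ${}_mA$ for its $m$-torsion. Note that $ku^{-i}(X^{an})=KU^{-i}(X^{an})$ for $i\geq 0$.

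The groups $K^{sst}_i(X)$ are the homotopy groups of the ring spectrum
\begin{equation}\label{def}
\cK^{sst}(X)=\Big|\,[n]\mapsto \colim_{\Delta^n_{top}\rightarrow U^{an}}\cK(X\times U)\,\Big|,
\end{equation}
where $\cK$ is algebraic K-theory and $U$ runs over complex varieties \cite[Definition 1.1, Theorem 1.4]{FW1}. It is an algebra over $\cK^{sst}(\mathrm{pt})\simeq ku$. Let $\beta\in\pi_2ku$ be the Bott element.

\begin{theorem}[Friedlander--Walker {\cite[Theorem 32]{FW4}}]\label{bott}
The comparison map induces an equivalence $\cK^{sst}(X)[\beta^{-1}]\simeq KU(X^{an})$.
\end{theorem}

The next statement is the Quillen--Lichtenbaum theorem \cite[Theorem 4.1]{PW}, which is unconditional by the norm residue theorem of Rost and Voevodsky \cite{Voe}. We have rewritten it using the isomorphism $K_*(X;\Z/m)\simeq K^{sst}_*(X;\Z/m)$ of \cite{FW1}.

\begin{theorem}[Quillen--Lichtenbaum]\label{ql}
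Let $d=\dim X$ and $m\geq 2$. The map
$$K^{sst}_n(X;\Z/m)\rightarrow KU^{-n}(X^{an};\Z/m)$$
is bijective for $n\geq d-1$ and injective for $n=d-2$.
\end{theorem}

We need the computation for curves and surfaces only with rational coefficients.

\begin{theorem}[Friedlander--Haesemeyer--Walker \cite{FHW}]\label{surf}
If $\dim S\leq 2$, then $K^{sst}_i(S)_\Q\rightarrow KU^{-i}(S^{an})_\Q$ is bijective for $i\geq 1$ and injective for $i=0$.
\end{theorem}

This rational form has a short explanation. The Chern character \cite{FW3} identifies the map with the sum over $q\geq0$ of the cycle maps $L^qH^{2q-i}(S)_\Q\rightarrow H^{2q-i}(S^{an},\Q)$ from morphic cohomology. These are bijective for $q=0$, and also for $q\geq 2$ by duality \cite{FL} and the Dold--Thom theorem. For $q=1$ they are bijective if $i\geq 1$ and injective if $i=0$, by Friedlander's computation for divisors \cite{F}.

We use the decomposition of Bloch and Srinivas for an arbitrary graph.

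\begin{theorem}[Bloch--Srinivas \cite{BS}; see {\cite[Theorem 10.19]{V1}}]\label{bs}
Let $V\subset X$ be closed with $CH_0(X\setminus V)=0$, and let $\Gamma\subset Y\times X$ be the graph of a morphism $j:Y\rightarrow X$. There are an integer $N>0$ and a closed subset $D\neq Y$ of $Y$ such that $N\Gamma$ is rationally equivalent to a cycle supported on $(Y\times V)\cup(D\times X)$.
\end{theorem}

\begin{proof}
The argument is the same as for the diagonal. Take models $X_0,V_0,Y_0,j_0$ over a finitely generated field $k\subset\C$, and embed $F=k(Y_0)$ in $\C$ over $k$. The generic fibre of the graph defines a class in $CH_0((X_0\setminus V_0)_F)$. This class vanishes over $\C$ by hypothesis, so it is torsion, because the kernel of a field extension on Chow groups is torsion. Spreading out, some $N\Gamma$ is rationally trivial on $(Y\setminus D)\times(X\setminus V)$ for some closed $D\neq Y$. Now apply the localization sequence.
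\end{proof}

The last result enters only in the rationally connected case.

\begin{theorem}[Voisin \cite{V2}]\label{voisin}
If $X$ is a uniruled threefold, every class in $H^4(X^{an},\Z)$ whose complexification has type $(2,2)$ is the class of an algebraic cycle.
\end{theorem}

\section{First results concerning the relative groups}

Define
$$\cC(X)=\mathrm{cofibre}\big(\cK^{sst}(X)\rightarrow\cK^{sst}(X)[\beta^{-1}]\big),\qquad C_i(X)=\pi_i\,\cC(X).$$
By Theorem \ref{bott} there is an exact sequence
\begin{equation}\label{les}
C_{i+1}(X)\rightarrow K^{sst}_i(X)\rightarrow KU^{-i}(X^{an})\rightarrow C_i(X)\rightarrow K^{sst}_{i-1}(X),
\end{equation}
and similarly with finite or rational coefficients.

\begin{proposition}\label{first}
a) If $\dim X=d$, then $C_i(X)$ is torsion free for $i\geq d-2$.

b) If $\dim S\leq 2$, then $C_i(S)_\Q=0$ for $i\geq 1$.
\end{proposition}

\begin{proof}
a) Theorem \ref{ql} and \eqref{les} with coefficients in $\Z/m$ give $\pi_{i+1}(\cC(X);\Z/m)=0$ for $i+1\geq d-1$. By the universal coefficient sequence this group surjects onto ${}_mC_i(X)$.

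b) Combine Theorem \ref{surf} with \eqref{les}.
\end{proof}

\section{Cycle action on the relative groups}

The relative groups inherit the usual operations on perfect complexes. Since $\cC(X)$ is defined by inverting $\beta$, no comparison with topological Gysin maps is required.

\begin{lemma}\label{ops}
Each $C_i(T)$ is a $K_0(T)$-module. A morphism $h:Z\rightarrow T$ induces homomorphisms $h^*:C_i(T)\rightarrow C_i(Z)$ and $h_*:C_i(Z)\rightarrow C_i(T)$, compatible with composition, such that
$$h_*h^*x=[Rh_*\cO_Z]\cdot x\qquad\text{for } x\in C_i(T).$$
\end{lemma}

\begin{proof}
Consider the functors $Lh^*$, $Rh_*$ and $P\otimes-$ on perfect complexes, where $P\in\Perf(T)$. Each is exact and remains defined after taking the product with a variety $U$. By base change and the projection formula, it is natural in $U$ and linear over $\Perf(U)$. It therefore induces a map of $ku$-modules on the spectra \eqref{def}, and hence a map on $\cC$. (For this functoriality in the setting of dg categories, see \cite{Bl} and \cite[Theorem 2.3]{AHe}.)

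The functor $P\otimes-$ induces multiplication by the image of $[P]$ under the ring map $K_0(T)\rightarrow K^{sst}_0(T)$, which gives the module structure. The displayed formula follows from the isomorphism of functors $Rh_*Lh^*\simeq Rh_*\cO_Z\otimes-$.
\end{proof}

Let $p$ and $q$ be the projections of $Y\times X$ to $Y$ and $X$. A class $a\in K_0(Y\times X)_\Q$ acts on the groups $C_i(-)_\Q$ in both directions, linearly in $a$:
$$a_*y=q_*(a\cdot p^*y),\qquad a^*x=p_*(a\cdot q^*x).$$
For a morphism $h=(f,g):Z\rightarrow Y\times X$, Lemma \ref{ops} gives
\begin{equation}\label{span}
[Rh_*\cO_Z]_*=q_*h_*h^*p^*=g_*f^*,\qquad [Rh_*\cO_Z]^*=f_*g^*.
\end{equation}

\begin{proposition}\label{dec}
Let $V\subset X$ be closed with $CH_0(X\setminus V)=0$, and let $j:Y\rightarrow X$ be a morphism. There are finitely many numbers $r_s\in\Q$ and morphisms $(f_s,g_s):Z_s\rightarrow Y\times X$ such that, on the groups $C_i(-)_\Q$,
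$$j_*=\sum_s r_s\,g_{s*}f_s^*,\qquad j^*=\sum_s r_s\,f_{s*}g_s^*,$$
and such that for each $s$ one of the following holds:

a) $f_s$ factors through a smooth projective variety of dimension $<\dim Y$;

b) $g_s$ factors through a smooth projective variety of dimension $\leq\dim V$.
\end{proposition}

\begin{proof}
Put $e=\dim Y$. Call a subvariety $W\subset Y\times X$ \emph{small} if $p(W)\neq Y$ or $q(W)\subset V$. Subvarieties of small subvarieties are small, and so are all subvarieties of dimension less than $e$.

By Theorem \ref{bs}, a positive multiple of the graph $\Gamma$ of $j$ is rationally equivalent to a combination of small subvarieties. Rationally equivalent $e$-cycles have the same class in $K_0(Y\times X)$ modulo classes $[\cO_W]$ with $\dim W<e$ \cite[Example 15.1.5]{Fu}. Thus $[\cO_\Gamma]$ lies in the $\Q$-span of the classes $[\cO_W]$ with $W$ small.

Given a small $W$, choose resolutions of singularities of $p(W)$ and $q(W)$. Then choose a resolution $Z\rightarrow W$ on which the rational maps to both of them become morphisms. The resulting map $h=(f,g):Z\rightarrow Y\times X$ satisfies a) or b). Since $Z\rightarrow W$ is birational, $[Rh_*\cO_Z]-[\cO_W]$ is a combination of classes $[\cO_{W'}]$ with $W'\subsetneq W$. Induction on $\dim W$ therefore yields
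$$[\cO_\Gamma]=\sum_s r_s\,[Rh_{s*}\cO_{Z_s}]\quad\text{in }K_0(Y\times X)_\Q,$$
where each $h_s=(f_s,g_s)$ satisfies a) or b). Apply \eqref{span} to both sides, taking $h=(\id,j)$ on the left.
\end{proof}

\section{Comparing semi-topological and topological K-theory}

Both theorems rest on the following vanishing statement.

\begin{proposition}\label{rational}
Suppose that $\dim X\leq 4$ and that $CH_0(X\setminus V)=0$ for a closed subset $V$ of dimension at most two. Then $C_i(X)_\Q=0$ for all $i\geq 1$.
\end{proposition}

\begin{proof}
Fix $i\geq 1$. We first show that
\begin{equation}\label{push}
j_*:C_i(Y)_\Q\rightarrow C_i(X)_\Q\ \text{ is zero for every }j:Y\rightarrow X\text{ with }\dim Y\leq 3.
\end{equation}
Write $j_*=\sum r_s\,g_{s*}f_s^*$ as in Proposition \ref{dec}. For each $s$, one of $f_s$ and $g_s$ factors through some $S$ of dimension at most two. Hence $g_{s*}f_s^*$ factors through $C_i(S)_\Q$, which is zero by Proposition \ref{first} b). This proves \eqref{push}. If $\dim X\leq 3$, we finish by taking $j=\id$.

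If $\dim X=4$, apply the other formula of Proposition \ref{dec} to the identity of $X$:
$$\id=\sum_s r_s\,f_{s*}g_s^*\quad\text{on }C_i(X)_\Q.$$
In case a), $f_s$ factors through some $j:Y\rightarrow X$ with $\dim Y\leq 3$, so $f_{s*}=0$ by \eqref{push}. In case b), $g_s^*=0$ by Proposition \ref{first} b). So the identity of $C_i(X)_\Q$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Here $\dim V\leq 2$. For $i\geq 1$ the group $C_i(X)$ is torsion by Proposition \ref{rational} and torsion free by Proposition \ref{first} a), so it vanishes. By \eqref{les}, the comparison map is bijective for $i\geq1$ and injective for $i=0$.

Now let $X$ be rationally connected. Then the hypothesis holds with $V$ a point, and it suffices to show that $K_0(X)\rightarrow KU^0(X^{an})$ is onto. The variety $X$ is uniruled and $H^2(X,\cO_X)=0$, so its cohomology in degrees $2$ and $4$ is purely of type $(1,1)$ and $(2,2)$. By the Lefschetz theorem on $(1,1)$-classes and Theorem \ref{voisin}, every group $H^{2c}(X^{an},\Z)$ is generated by classes of subvarieties.

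The skeletal filtration of $KU^0(X^{an})$ is finite, and its graded pieces are subquotients of the groups $H^{2c}(X^{an},\Z)$. For a subvariety $W$ of codimension $c$, the class of $\cO_W$ has filtration at least $2c$, and its leading term is the cohomology class of $W$, up to sign \cite{AH}. Thus the classes $[\cO_W]$ generate every graded piece, and so they generate $KU^0(X^{an})$.
\end{proof}

\begin{remark}
An input such as Theorem \ref{voisin} cannot be avoided in the last step. On a threefold every class in $H^4(X^{an},\Z)$ is the second Chern class of an element of $KU^0(X^{an})$, and $K_0(X)\rightarrow K^{sst}_0(X)$ is onto. Surjectivity of the comparison map in degree zero therefore forces all of $H^4(X^{an},\Z)$ to be algebraic.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t2}]
By Propositions \ref{rational} and \ref{first} a), the group $C_i(X)$ is zero for $i\geq 2$ and torsion for $i=1$. By \eqref{les}, the comparison map is bijective for $i\geq 2$ and injective for $i=1$. Its cokernel in degree one is a finitely generated subgroup of $C_1(X)$, hence finite. Its kernel in degree zero is a quotient of $C_1(X)$, hence torsion.
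\end{proof}

\end{document}
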